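\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite,hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Global solution of the inverse spectral problem\\[0.2cm]
with the multipoint Dirichlet conditions}
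\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We recover a differential equation of any order $n\ge3$ with complex $1$-periodic coefficients from the eigenvalues and the norming constants of one boundary value problem, $y(0)=y(1)=\dots=y(n-1)=0$. Earlier results for such data concern $n=3$ and small coefficients. With no restrictions on the size of the coefficients or on the multiplicities, we prove uniqueness, give necessary and sufficient conditions of solvability, and show that the spectral mapping is biholomorphic onto an open dense set. For the real Lax operator of the good Boussinesq equation, on the maximal domain around zero where the spectrum stays simple, the data are characterized explicitly: apart from ordering, signs and asymptotics, the only condition is that a Cauchy-type matrix has norm less than one.

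\vspace{0.5cm}

\section{Introduction}\label{sec:intr}

The subject of this paper is the boundary value problem
\begin{gather}\label{eqv}
Ly:=y^{(n)}+\sum_{j=0}^{n-2}p_j(x)y^{(j)}=\la y,\\ \label{bc}
y(0)=y(1)=\dots=y(n-1)=0,
\end{gather}
where $n\ge3$ and the $p_j$ are complex-valued integrable functions on $\T:=\mathbb R/\mathbb Z$. For $n=3$, we also write the equation as
\begin{equation}\label{eq3}
y'''+(py)'+py'+qy=\la y.
\end{equation}

If $\mu$ is a simple eigenvalue, then its eigenfunction, continued to the line, satisfies $y(x+1)=\tau y(x)$ with some $\tau\ne0$. We call $\tau$ the norming constant; it is the analog of the ratio $y'(1)/y'(0)$ of the Sturm-Liouville theory. Our spectral data are the pairs $(\mu,\tau)$.

To cover multiple eigenvalues, we use the following terms. A {\it divisor} is a set of points $\zeta=(\mu,\tau)\in\mathbb C\times(\mathbb C\setminus\{0\})$, finitely many over each bounded set of values $\mu$, together with ideals $I_\zeta\subset\mathbb C[\la,w]$ whose only common zero is $\zeta$. The codimension of $I_\zeta$ is the {\it multiplicity} of $\zeta$. A holomorphic function $g(\la,w)$ {\it vanishes on the divisor} if, at each $\zeta$, its Taylor polynomials of high degree belong to $I_\zeta$. At a simple point, the ideal carries no information, and this condition is just $g(\mu,\tau)=0$.

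On every root subspace of \eqref{eqv}--\eqref{bc}, the expression $L$ and the shift $Ty(x):=y(x+1)$ act as commuting operators (Lemma~\ref{lem:alg}). The divisor $D$ of the problem consists of their joint eigenvalues $\zeta$, and $I_\zeta$ is the set of polynomials $g$ such that $g(L,T)=0$ on the corresponding joint root subspace.

\begin{ip}\label{ip:1}
Recover the coefficients $p_0,\dots,p_{n-2}$ from the divisor $D$.
\end{ip}

For $n=2$ and real potentials, this problem has a complete solution: the Dirichlet eigenvalues and norming constants are global analytic coordinates with an explicit range (see P\"oschel and Trubowitz \cite{PT87}). The general theory for $n>2$ is built on other data. Leibenzon \cite{Leib66} used the spectra and the weight numbers of $n-1$ two-point problems, which determine the equation under a separation condition on these spectra. Yurko \cite{Yur02} removed this condition by passing to the Weyl-Yurko matrix. For recent results on solvability and stability in this setting, see \cite{Bond23, Bond26s}.

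The divisor of \eqref{eq3} was introduced by McKean \cite{McK81} to integrate the good Boussinesq equation on the circle. He proved that small smooth coefficients are determined by the divisor together with the Riemann surface of the Floquet multipliers. Badanin and Korotyaev \cite{BKinv} showed that the three-point eigenvalues and norming constants define an analytic bijection on a small ball around $p=q=0$ (see also \cite{BK24}). They expected a similar local result near any coefficients with simple spectrum, and noted that multiple eigenvalues had not been studied. In \cite{BKas}, they list the inverse problem for large coefficients as open. Their norming constants are multipliers $\tau$ (of the transposed problem) divided by the square root of a distinguished third multiplier. That multiplier is not defined for general coefficients, so we work with $\tau$ itself. Bondarenko \cite{Bond26} obtained global results for real $p$ and imaginary $q$ by replacing the norming constants with a second spectrum: uniqueness under a separation condition, and sufficient conditions for existence. For the Euler-Bernoulli equation, the conditions \eqref{bc} were studied by Papanicolaou \cite{Pap03}.

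Here we solve Inverse Problem~\ref{ip:1} globally and for all orders. The first result requires no smallness, reality, simplicity or separation.

\begin{thm}\label{thm:uniq}
The divisor uniquely determines the coefficients $p_j\in L_1(\T)$ of \eqref{eqv}. It also uniquely determines on $(0,1)$ the complex-valued coefficients $p\in L_1(\T)$ and $q\in W_1^{-1}(\T)$ of \eqref{eq3}.
\end{thm}

We characterize the divisors for the complex Hilbert space
$$
\mathbf W:=\bigl\{\mathbf p=(p_j)_{j=0}^{n-2}\colon p_j\in W_2^j(\T)\bigr\}.
$$
For $n=3$, this is the class $p\in W_2^1(\T)$, $q\in L_2(\T)$. Put $\xi_{l,m}:=\pi l\bigl(\cot\frac{\pi m}{n}+\ii\bigr)$. Call a divisor {\it admissible} if its points, repeated according to multiplicity, can be numbered as $(\mu_{l,m},\exp k_{l,m})$, $l\ge1$, $m=\overline{1,n-1}$, so that $k_{l,m}=\xi_{l,m}+o(1)$ and the sequences
\begin{equation}\label{asympt}
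\al_{l,m}:=Q(k_{l,m})-\mu_{l,m},\qquad \be_{l,m}:=Q(k_{l,m}-2\pi\ii l)-\mu_{l,m}
\end{equation}
belong to $l_2$ for some polynomial $Q(k)=k^n+a_{n-2}k^{n-2}+\dots+a_0$.

Let $z_1,\dots,z_n$ be the roots of $z^n=\la$, numbered so that $\re z_1\ge\dots\ge\re z_n$, and put
$$
E_m(x,\la):=\exp(z_1+\dots+z_m-xz_m).
$$
For $x\in[0,1]$, let $\mathcal P_x$ be the space of functions $g(\la,w)=\sum_{m=1}^n g_m(\la)w^{n-m}$, where the $g_m$ are entire of order at most $1/n$ and $g_m(\la)=O\bigl(\la^{-1}E_m(x,\la)\bigr)$ as $\la\to+\ii\infty$.

\begin{thm}\label{thm:nsc}
A divisor $D$ is the divisor of \eqref{eqv}--\eqref{bc} with some $\mathbf p\in\mathbf W$ if and only if:
\begin{enumerate}
\item $D$ is admissible.
\item For each $x\in[0,1]$, no nonzero element of $\mathcal P_x$ vanishes on $D$.
\end{enumerate}
\end{thm}

Condition~2 is equivalent to the absence of zeros on $[0,1]$ of a finite determinant $\Theta(x)$, which also enters the reconstruction formula \eqref{rec}. The admissible divisors form a complex Hilbert manifold $\mathfrak D$ (Section~\ref{sec:asympt}). Near a divisor with simple points, its coordinates are $a=(a_j)_{j=0}^{n-2}$, finitely many points $(\mu,\tau)$, and the $l_2$-sequences \eqref{asympt} for the remaining indices.

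\begin{thm}\label{thm:stab}
The mapping $\mathbf p\mapsto D$ is biholomorphic from $\mathbf W$ onto an open dense subset of $\mathfrak D$. In particular, Inverse Problem~\ref{ip:1} is locally solvable and locally Lipschitz stable near every $\mathbf p\in\mathbf W$.
\end{thm}

For the real equation \eqref{eq3}, we make condition~2 explicit. Consider the set of real-valued pairs $(p,q)\in W_2^1(\T)\times L_2(\T)$ for which all the eigenvalues are simple, and let $\mathcal U$ be its connected component containing $(0,0)$. Put $\nu:=2\pi/\sqrt3$ and $\mathbb Z_0:=\mathbb Z\setminus\{0\}$.

\begin{thm}\label{thm:3}
The mapping $(p,q)\mapsto D$ is a real analytic isomorphism of $\mathcal U$ onto the set of real sequences $\{\mu_k,\tau_k\}_{k\in\mathbb Z_0}$ with the following properties:
\begin{enumerate}
\item $\{\mu_k\}$ is strictly increasing and $(-1)^k\tau_k>0$.
\item For some $a_0,a_1\in\mathbb R$ and real sequences $\{\varkappa_k\},\{\eta_k\}\in l_2$,
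\begin{equation}\label{asympt3}
\mu_k=(\nu k)^3-a_1\nu k+a_0+\varkappa_k,\qquad
\tau_k=(-1)^k\exp\Bigl(-\frac{\nu k}{2}+\frac{a_1}{3\nu k}+\frac{\eta_k}{k^2}\Bigr).
\end{equation}
\item $\|H\|_{l_2\to l_2}<1$, where $H:=\Bigl[\dfrac{\sqrt{\ga_k\ga_{-j}}}{\mu_k-\mu_{-j}}\Bigr]_{k,j\ge1}$ and
$$
\ga_{\pm k}:=\biggl|\frac{\tau_{\pm k}^{\pm1}\,\Delta_\mp(\mu_{\pm k})}{\dot\Delta_\pm(\mu_{\pm k})}\biggr|,\qquad
\Delta_\pm(\la):=\prod_{k\ge1}\frac{\mu_{\pm k}-\la}{\pm(\nu k)^3}.
$$
\end{enumerate}
\end{thm}

This is a third-order counterpart of the P\"oschel-Trubowitz theorem. The proof shows that every increasing sequence $\{\mu_k\}$ with the asymptotics \eqref{asympt3} occurs in $\mathcal U$. Unlike the case $n=2$, the norming constants are not free: data with $\|H\|=1$ belong to no $\mathbf p\in\mathbf W$. Outside $\mathcal U$, we claim only the less explicit criterion of Theorem~\ref{thm:nsc}.

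The key fact is that the first row of the adjugate of $w-M(\la)$, where $M$ is the monodromy matrix, generates all functions vanishing on $D$. Thus the inverse problem becomes a linear interpolation problem in two variables, and the Riemann surface is not needed. Several ideas are borrowed. In finite dimensions, the use of the divisor as a coordinate system is Sklyanin's separation of variables \cite{Skl95, SZ02}, which was related to Hilbert schemes in \cite{GNR01}; a $2\times2$ system of infinite genus is treated in \cite{Klein18}. The matrix $R$ below is a version of the matrix of spectral mappings \cite{Yur02}. As in \cite{PT87}, we first realize the tail of the data and then change finitely many of them. The second step is a rational dressing \cite{ZS79}, with a determinant formula of the type found in \cite{JM81}. Section~\ref{sec:3} uses the positive Wronskians of disconjugacy theory \cite{Cop71}.

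Section~\ref{sec:prelim} describes the functions vanishing on the divisor, and Section~\ref{sec:asympt} treats its asymptotics. Theorem~\ref{thm:uniq} is proved in Section~\ref{sec:uniq}, Theorems~\ref{thm:nsc} and~\ref{thm:stab} in Section~\ref{sec:exist}, and Theorem~\ref{thm:3} in Section~\ref{sec:3}.

\smallskip

The following conventions are in force:
\begin{itemize}
\item A tilde marks the objects of a second equation of the same class.
\item $e_1,\dots,e_n$ are the coordinate columns, $\dot\Delta=d\Delta/d\la$, and $\hat v(l)=\int_0^1v(x)e^{-2\pi\ii lx}\,dx$.
\item For $g=\sum_{m=1}^ng_m(\la)w^{n-m}$, we write $\mathbf g:=(g_1,\dots,g_n)^T$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

In this section and in Section~\ref{sec:uniq}, we deal with a system
\begin{equation}\label{sys}
Y'=(A(x)+\la\Lambda)Y,\qquad\Lambda:=e_ne_1^T,
\end{equation}
where $A$ has ones on the superdiagonal, entries of $L_1(\T)$ strictly below the diagonal, and zeros elsewhere. The first $n-1$ equations define $Y_2,\dots,Y_n$ as quasi-derivatives of $y:=Y_1$, and the last one reads $Ly=\la y$. For \eqref{eqv}, $A$ is the companion matrix. For \eqref{eq3} with $q=\sigma'+c$, $\sigma\in L_1(\T)$, $c\in\mathbb C$, we use the Mirzoev-Shkalikov regularization (cf. \cite{Bond26}):
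\begin{equation}\label{reg}
A_{21}=-p-\sigma,\qquad A_{32}=\sigma-p,\qquad A_{31}=-c.
\end{equation}

Let $C(x,\la)$ be the matrix solution of \eqref{sys} with $C(0,\la)=I$. Put $M(\la):=C(1,\la)$ and $P(\la,w):=\det(w-M(\la))$. Let $S(\la)$ be the matrix with the rows $e_1^TM^j$, $j=\overline{0,n-1}$. Then $\Delta:=\det S$ is the characteristic function for the conditions \eqref{bc}. Define the rows $f$, $F(x)$ and the matrix $B(x)=B(x,\la)$ by
$$
f:=e_1^T\adj(w-M),\qquad F(x):=fMC(x)^{-1}=(w^{n-1},\dots,w,1)B(x).
$$
The coefficient of $w^{n-m}$ in $\adj(w-M)$ is a monic polynomial in $M$ of degree $m-1$, and $\det C=1$. Hence
\begin{equation}\label{FB}
\begin{gathered}
F(1)=f,\qquad F(0)=fM=wf-Pe_1^T,\\
B(x)=B(0)C(x)^{-1},\qquad e_1^TB(1)=e_1^T,\qquad\det B(x)=\Delta.
\end{gathered}
\end{equation}

Let $\la=\rho^n$, and let $\om_1,\dots,\om_n$ be the $n$-th roots of unity in any order. Put $\Pi:=\diag(\rho^{i-1})$ and $\Omega:=[\om_j^{i-1}]_{i,j=1}^n$. The substitution $Y=\Pi\Omega Z$ gives
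\begin{equation}\label{sysZ}
Z'=(\diag(\rho\om_j)+W(x,\rho))Z,\qquad\|W\|_{L_1}=O(\rho^{-1}),\qquad y=Z_1+\dots+Z_n.
\end{equation}
By Gronwall's inequality, for $x\in[0,1]$,
\begin{equation}\label{Gron}
C(x,\la)^{\pm1}=\Pi\Omega\Bigl(\diag(e^{\pm\rho\om_jx})+O\bigl(\rho^{-1}\max_j|e^{\pm\rho\om_jx}|\bigr)\Bigr)\Omega^{-1}\Pi^{-1}.
\end{equation}
So all the above functions have order at most $1/n$ in $\la$, and so do their quotients whenever these are entire. We use a standard consequence of the Phragm\'en-Lindel\"of theorem.

\begin{prop}\label{prop:PL}
An entire function of order less than $1/2$ that is $o(\la)$ along a ray is constant.
\end{prop}

Floquet solutions will be found by the Lyapunov-Schmidt reduction. For $K=\diag(\kappa_j)$ and $k\in\mathbb C$, the operator $\mathcal D:=d/dx+k-K$ on $\T$ has the eigenfunctions $e^{2\pi\ii rx}e_j$, $r\in\mathbb Z$, which we call {\it modes}. Their eigenvalues are $2\pi\ii r+k-\kappa_j$.

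\begin{lem}\label{lem:LS}
Let $0<\eps<1$. Let $\mathcal N$ be a set of modes such that the eigenvalues have modulus at most $1$ on $\mathcal N$ and at least $\eps$ off $\mathcal N$. Denote by $\mathcal E$ the Fourier projection onto the span of $\mathcal N$, and by $\mathcal G$ the operator equal to $0$ on $\mathcal N$ and to $\mathcal D^{-1}$ on the other modes. Then $\|\mathcal G\|_{L_1\to L_\infty}$ is bounded in terms of $\eps$ only. If $\|W\|_{L_1}$ is small enough, then the solutions $Z=e^{kx}u(x)$ of $Z'=(K+W)Z$ with periodic $u$ are given exactly by
\begin{equation}\label{LS}
u=(I-\mathcal GW)^{-1}\phi,\qquad\phi\in\operatorname{span}\mathcal N,\qquad\mathcal D\phi=\mathcal EW(I-\mathcal GW)^{-1}\phi.
\end{equation}
\end{lem}

\begin{proof}
In the $j$-th component, $\mathcal G$ is the convolution with $e^{-sx}/(1-e^{-s})$, $0<x<1$, where $s=k-\kappa_j$. If $e^{2\pi\ii rx}e_j\in\mathcal N$, then the pole term $e^{2\pi\ii rx}/(s+2\pi\ii r)$ is subtracted. In both cases the kernel is bounded in terms of $\eps$. Applying $I-\mathcal E$ and $\mathcal E$ to $\mathcal Du=Wu$ gives \eqref{LS} with $\phi=\mathcal Eu$.
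\end{proof}

\begin{lem}\label{lem:ray}
For each $x\in[0,1]$, there is an invertible matrix $B_x$, independent of $A$, such that
$$
B(x,\la)=\diag\bigl(E_m(x,\la)\bigr)\,(B_x+o(1))\,\Pi^{-1},\qquad\la\to+\ii\infty,\quad\rho=z_1.
$$
In particular, $\Delta\not\equiv0$.
\end{lem}

\begin{proof}
Number the $\om_j$ so that $\rho\om_j=z_j$. On the ray, $\re(z_j-z_{j+1})\to+\infty$. Apply Lemma~\ref{lem:LS} to \eqref{sysZ} with $|k-z_j|\le1$ and $\mathcal N=\{e_j\}$. The last equation in \eqref{LS} reads $k-z_j=O(\rho^{-1})$, and it has a root $k_j$ by Rouch\'e's theorem. We get a matrix of Floquet solutions $\Psi(x)=\Pi(\Omega+o(1))\diag(e^{k_jx})$. Since $C(x)=\Psi(x)\Psi(0)^{-1}$ and $M=\Psi(0)\diag(e^{k_j})\Psi(0)^{-1}$, we have
$$
F(x)=\Bigl[(1+o(1))\,e^{(1-x)k_j}\prod_{i\ne j}(w-e^{k_i})\Bigr]_{j=1}^n(\Omega^{-1}+o(1))\Pi^{-1},
$$
where the terms $o(1)$ do not depend on $w$. The coefficient of $w^{n-m}$ in the $j$-th entry of the row in brackets equals $(-1)^{m-1}E_m(1+o(1))$ times $e^{(1-x)(z_j-z_m)}$ if $j\ge m$, and times $e^{x(z_m-z_j)}$ if $j\le m$. The matrix of the last factors tends to $I$ for $0<x<1$, and to a triangular matrix with unit diagonal for $x=0,1$.
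\end{proof}

\begin{lem}\label{lem:alg}
The root subspace of each eigenvalue $\mu$ is invariant under $T$, and:
\begin{enumerate}
\item $P$ vanishes on $D$.
\item Let $g=\sum_{m=1}^ng_m(\la)w^{n-m}$ be holomorphic near $\la=\mu$, and let $x\in[0,1]$. Then $g$ vanishes on the part of $D$ over $\mu$ if and only if $B(x)^{-1}\mathbf g$ is holomorphic at $\mu$.
\item The total multiplicity of $D$ over $\mu$ is the order of the zero $\mu$ of $\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
The formula $y=\Res_{\la=\mu}e_1^TC(x,\la)v(\la)$ identifies the functions annihilated by powers of $L-\mu$ with the principal parts at $\mu$ of meromorphic columns $v$. The operators $L$ and $T$ become the multiplications by $\la$ and $M$. A root function is one for which all $L^ry$, $r\ge0$, satisfy \eqref{bc}; this means that $Sv$ is holomorphic. By the Cayley-Hamilton theorem, $SM=\mathcal KS$, where $\mathcal K$ is the companion matrix of $P$. This proves the invariance. It also shows that $g$ vanishes on $D$ over $\mu$ if and only if $g(\la,M)S^{-1}$ is holomorphic at $\mu$, whence assertion~1.

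Put $u:=g(\la,M)S^{-1}e_n$. The columns $\mathcal K^je_n$, $j=\overline{0,n-1}$, have determinant $\pm1$, and $g(\la,M)S^{-1}\mathcal K^je_n=M^ju$. Thus the condition is that $u$ is holomorphic. Next, $e_1^TS=e_1^T$, $\adj(w-\mathcal K)\mathcal K=w\adj(w-\mathcal K)-P$, and $e_1^T\adj(w-\mathcal K)e_n=1$. Therefore
$$
fu=e_1^T\adj(w-\mathcal K)\,g(\la,\mathcal K)e_n\equiv g\pmod P.
$$
Both sides have degree less than $n$ in $w$, so $fu=g$, that is, $u=B(1)^{-1}\mathbf g$. Together with \eqref{FB}, this gives assertion~2. By assertions~1 and~2, the total multiplicity is the dimension of the cokernel of $B(1)$ on germs of holomorphic columns at $\mu$. It equals the order of $\det B(1)=\Delta$.
\end{proof}

\section{Asymptotics}\label{sec:asympt}

In this section, we show that the divisor of every $\mathbf p\in\mathbf W$ is admissible, and that every admissible divisor is realized up to finitely many points. We take $\om_j:=e^{-2\pi\ii(j-1)/n}$. All estimates are uniform on bounded subsets of $\mathbf W$.

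\begin{lem}\label{lem:gauge}
There is a matrix $G=I+\sum_{r=1}^{n-1}\rho^{-r}G_r(x)$ with $G_r\in W_2^{n-r}(\T)$ such that, for large $|\rho|$, the substitution $Z=GX$ turns \eqref{sysZ} into
\begin{equation}\label{sysX}
X'=\bigl(\diag(\kappa(\rho\om_j))+\rho^{1-n}V(x)+O(\rho^{-n})\bigr)X,\qquad\kappa(z)=z+\sum_{r=1}^{n-1}c_rz^{-r}.
\end{equation}
Here $V\in L_2(\T)$ has zero diagonal and the remainder is estimated in $L_2(\T)$. The objects $G_r$, $V$, $c_r$ are continuous polynomial functions of $\mathbf p$, and the $c_r$ are invariant under translations of $\mathbf p$.
\end{lem}

\begin{proof}
We have $W_{ik}=-\frac1n\sum_jp_j(\rho\om_i)^{1-n}(\rho\om_k)^j$. So $W=\sum_{r=1}^{n-1}\rho^{-r}A_r$, where $A_r\in W_2^{n-1-r}(\T)$. Seek the diagonal part of \eqref{sysX} as $\rho J+\sum_{r=1}^{n-1}\rho^{-r}K_r$ with $J:=\diag(\om_j)$. The terms of order $\rho^{-r}$, $r\ge1$, cancel if
$$
[J,G_{r+1}]=G_r'+K_r-U_r,\qquad U_r:=A_r+\sum_{s=1}^{r-1}(A_sG_{r-s}-G_{r-s}K_s).
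$$
Take $G_1$ diagonal. For $r=1,\dots,n-1$ in turn, let $K_r$ be the mean of the diagonal part of $U_r$, and let the diagonal part of $G_r$ be the zero-mean antiderivative of the diagonal part of $U_r-K_r$. For $r\le n-2$, find the off-diagonal part of $G_{r+1}$ from the equation. By induction, $U_r\in W_2^{n-1-r}(\T)$ and $G_r\in W_2^{n-r}(\T)$. What remains at the order $\rho^{1-n}$ is $V=U_{n-1}-K_{n-1}-G_{n-1}'$. The recursion commutes with translations. It also commutes with the change $\rho\mapsto\rho\om_2$, which permutes the rows and columns of $W$ cyclically. Hence $K_r=c_rJ^{-r}$.
\end{proof}

Since $\kappa(z)^j=z^j+O(z^{j-2})$, there is a unique polynomial $Q(k)=k^n+\sum_{j\le n-2}a_jk^j$ with
\begin{equation}\label{defQ}
Q(\kappa(z))=z^n+O(z^{-1}).
\end{equation}
Its coefficient vector $a(\mathbf p)$ is a translation-invariant polynomial function of $\mathbf p$.

\begin{lem}\label{lem:asympt}
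For $\mathbf p\in\mathbf W$, the divisor is admissible with the polynomial \eqref{defQ}. For every ball in $\mathbf W$ and all large $N$, the points with $l\ge N$ are simple, and
$$
\Phi(\mathbf p):=\bigl(a(\mathbf p),\{\al_{l,m}\}_{l\ge N},\{\be_{l,m}\}_{l\ge N}\bigr)
$$
is a holomorphic mapping of this ball into $\mathbb C^{n-1}\times l_2\times l_2$.
\end{lem}

\begin{proof}
The pair $(\rho^n,e^k)$ belongs to $D$ if and only if \eqref{sysX} has a nonzero solution $e^{kx}u(x)$ with periodic $u$ and with $y(0)=(1,\dots,1)G(0)u(0)=0$.

{\it Localization.} Let $|\rho|$ be large. Apply Lemma~\ref{lem:LS}, taking for $\mathcal N$ all modes whose eigenvalues have modulus less than a small $\eps$. If $\mathcal N$ is empty, then $u=0$. If it has one element, then $y(0)\ne0$ for $u\ne0$. So there are two such modes. After changing the root $\rho$ of $\la$ and adding a multiple of $2\pi\ii$ to $k$, we get $|k-\rho|<2\eps$ and $|k-2\pi\ii l-\rho\om_{m+1}|<2\eps$ for some $l\ge1$ and $m\in\{1,\dots,n-1\}$. Since $\xi_{l,m}-2\pi\ii l=\xi_{l,m}\om_{m+1}$, the pair $(\rho,k)$ lies in the bidisc
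\begin{equation}\label{bidisc}
|\rho-\xi_{l,m}|<1/4,\qquad|k-\xi_{l,m}|<1/4.
\end{equation}
For large $l$, these bidiscs are mapped by $(\rho,k)\mapsto(\rho^n,e^k)$ injectively onto disjoint sets. Indeed, $\re k/|\rho|$ determines $m$, and then $|\rho|$ determines $l$.

{\it The equations in a bidisc.} In \eqref{bidisc}, use $\mathcal N=\{\phi_1,\phi_2\}$ with $\phi_1=e_1$ and $\phi_2=e^{-2\pi\ii lx}e_{m+1}$. This is allowed because $|\re(k-\rho\om_j)|$ is large for $j\ne1,m+1$. The condition $y(0)=0$ means that $\phi$ is a multiple of $\phi_1-\theta\phi_2$, where $\theta(\rho,k)=1+O(l^{-1})$. Then \eqref{LS} becomes
\begin{equation}\label{two}
k-\kappa(\rho)=h_1(\rho,k),\qquad k-2\pi\ii l-\kappa(\rho\om_{m+1})=h_2(\rho,k),
\end{equation}
where $h_1,h_2$ are holomorphic in $(\rho,k,\mathbf p)$ and
$$
h_1,h_2=O(l^{1-n}\eps_l),\qquad\eps_l:=|\hat V(l)|+|\hat V(-l)|+l^{-1}.
$$
In the variables $(\rho-\xi_{l,m},k-\xi_{l,m})$, the system \eqref{two} is a holomorphic $O(l^{-1})$-perturbation of a fixed invertible homogeneous linear system. By the contraction principle, it has exactly one solution, which is nondegenerate and holomorphic in $\mathbf p$. Moreover, $\rho,k=\xi_{l,m}+O(l^{-1})$. From \eqref{defQ} and \eqref{two}, we get $\al_{l,m},\be_{l,m}=O(\eps_l)$. Thus $\Phi$ is bounded and has holomorphic coordinates, so it is holomorphic.

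{\it Simplicity.} The joint eigenfunction $y_0$ at such a point $(\mu,\tau)$ is unique up to a factor. If the joint root subspace were larger, it would contain $y_1$, independent of $y_0$, with $(L-\mu)y_1=sy_0$ and $(T-\tau)y_1=ty_0$. Then $y_0+\delta y_1$ solves our problem for the parameters $(\mu+\delta s,\tau+\delta t)$ modulo $\delta^2$. The reduction to \eqref{two} is holomorphic in $(\rho,k)$, so it remains valid modulo $\delta^2$. Nondegeneracy gives $s=t=0$, contrary to the uniqueness of $y_0$.

{\it Counting.} For $\mathbf p=0$, the characteristic function is $\Delta^0=\prod_{i<j}(e^{z_j}-e^{z_i})/(z_j-z_i)$, with the zeros $\xi_{l,m}^n$, $l\ge1$. By Hadamard's theorem, $\Delta/\Delta^0$ equals a rational function times
$$
\prod_{l\ge N}\prod_{m=1}^{n-1}\frac{\mu_{l,m}-\la}{\xi_{l,m}^n-\la}.
$$
The numbers $\xi^n_{l,m}$ are real and $\mu_{l,m}-\xi^n_{l,m}=O(l^{n-2})$, so this product tends to $1$ as $\la\to+\ii\infty$. By Lemma~\ref{lem:ray}, so does $\Delta/\Delta^0$. Hence the remaining points of $D$ have total multiplicity $(N-1)(n-1)$.
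\end{proof}

Let us describe the manifold $\mathfrak D$. For large $l$, the equation $Q(k)-Q(k-2\pi\ii l)=\al_{l,m}-\be_{l,m}$ has exactly one root near $\xi_{l,m}$, and this root is simple and equals $\xi_{l,m}+O(l^{-1})$ (rescale $k$ by $l$). So the remote points of an admissible divisor lie in the images of the bidiscs \eqref{bidisc}. In particular, their numbering and the polynomial $Q$ are unique, and for given $a$ these points correspond biholomorphically to the pairs $(\al_{l,m},\be_{l,m})$.

A finite part of a divisor, of total multiplicity $d$, is encoded by the ideal $\bigcap I_\zeta$ of codimension $d$. By Fogarty's theorem \cite{Fog68} (see also \cite[Chapter~1]{Nak99}), the ideals of codimension $d$ in $\mathbb C[\la,w]$ form a complex manifold of dimension $2d$, the Hilbert scheme, in which sets of $d$ distinct points are dense. Locally, one can fix monomials $1,\dots$ forming a basis of the quotient, and the matrices of multiplication by $\la$ and $w$ in this basis embed the manifold holomorphically into a Euclidean space. Near a union of two disjoint parts, it is the product of the corresponding manifolds. As local parameters on $\mathfrak D$, we take $a$, the ideal of the points with $l<N$, and $\{\al_{l,m},\be_{l,m}\}_{l\ge N}$, where $N$ is large. The resulting structure does not depend on $N$.

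\begin{lem}\label{lem:tail}
For every $D_*\in\mathfrak D$, there are a number $N_1$ and a holomorphic mapping $D\mapsto\tilde{\mathbf p}\in\mathbf W$, defined near $D_*$, such that the divisor $\tilde D$ of $\tilde{\mathbf p}$ has the same points as $D$ for $l\ge N_1$.
\end{lem}

\begin{proof}
If $L=Q(d/dx)$ has constant coefficients $a$ and $Q(k)=Q(k-2\pi\ii l)=\mu$, then $y=e^{kx}-e^{(k-2\pi\ii l)x}$ is a joint eigenfunction. Hence $\Phi(a)=(a,0,0)$.

We compute the differential of $\Phi$ at the constant vector $a_*$ that corresponds to $D_*$, in a direction $(v_j)$ with zero means. Translation invariance gives $\delta a=0$. Write the eigenfunction as $e^{kx}u(x)$ with periodic $u$ and vary the equation:
$$
(Q(d/dx)-\mu)(e^{kx}\delta u)+\delta k\,Q'(d/dx)y+\sum_jv_jy^{(j)}=\delta\mu\,y.
$$
Integrating over $(0,1)$ against $e^{-kx}$ and $e^{-(k-2\pi\ii l)x}$ removes the first term and yields
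$$
\delta\al_{l,m}=\sum_{j=0}^{n-2}\hat v_j(l)(k_{l,m}-2\pi\ii l)^j,\qquad
\delta\be_{l,m}=\sum_{j=0}^{n-2}\hat v_j(-l)k_{l,m}^j.
$$
For each $l$, these are two Vandermonde systems for $l^j\hat v_j(\pm l)$. Their nodes tend to the distinct numbers $\pi(\cot\frac{\pi m}n\mp\ii)$, so their inverses are uniformly bounded for $l\ge N$ if $N$ is large. Thus $d\Phi(a_*)$ is surjective, and $\Phi$ has a holomorphic right inverse near $(a_*,0,0)$. Apply it to the parameters $(a,\al,\be)$ of $D$, with the entries for $l<N_1$ replaced by zeros. This is possible if $N_1$ is large enough and $D$ is close to $D_*$.
\end{proof}

\section{Uniqueness}\label{sec:uniq}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Suppose that two systems \eqref{sys} have the same divisor. By Lemma~\ref{lem:alg}, the entries of $F(x)$ vanish on it, so the matrix $R(x):=\tilde B(x)^{-1}B(x)$ is entire in $\la$. Lemma~\ref{lem:ray} gives $R=\Pi(I+o(1))\Pi^{-1}$, that is,
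$$
R_{ij}(x,\la)=\rho^{i-j}(\delta_{ij}+o(1)),\qquad\la\to+\ii\infty.
$$
Since $i-j<n$, Proposition~\ref{prop:PL} shows that $R$ does not depend on $\la$ and is lower triangular with unit diagonal. By \eqref{FB}, $R(x)C(x)=\tilde C(x)R(0)$. Thus $Y\mapsto RY$ maps solutions of the first system on $[0,1]$ to solutions of the second and preserves $y=Y_1$. In the case of \eqref{eqv}, the two equations have the same solutions, and hence the same coefficients.

In the case \eqref{reg}, use $R'=\tilde AR-RA$. The entries $(1,1)$ and $(2,2)$ give $R_{21}=R_{32}=0$. The entries $(2,1)$ and $(3,2)$ give $p=\tilde p$ and $R_{31}=\tilde\sigma-\sigma$. The entry $(3,1)$ gives $R_{31}'=c-\tilde c$, which means that $q=\tilde q$ on $(0,1)$.
\end{proof}

\begin{remark}
For $n=3$, we have $\adj(w-M)=w^2+(M-\operatorname{tr}M)w+M^{-1}$, so
\begin{equation}\label{f3}
f_j=M_{1j}w+(M^{-1})_{1j},\qquad j=2,3.
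\end{equation}
In the setting of \cite{Bond26}, the second spectrum determines $M_{13}$ and $(M^{-1})_{13}$, and the separation condition says that they have no common zeros. Then, over an eigenvalue $\mu$ of multiplicity $r$, the functions $f_3$ and $(\la-\mu)^r$ generate an ideal of codimension $r$, which must be $I_\zeta$. So the two spectra determine $D$, and the uniqueness theorem of \cite{Bond26} follows from Theorem~\ref{thm:uniq}.
\end{remark}

\section{Existence and stability}\label{sec:exist}

The necessity in Theorem~\ref{thm:nsc} is now immediate. Condition~1 is Lemma~\ref{lem:asympt}. If $g\in\mathcal P_x$ vanishes on the divisor of $\mathbf p$, then $B(x)^{-1}\mathbf g$ is entire by Lemma~\ref{lem:alg} and is $O(\rho^{-1})$ as $\la\to+\ii\infty$ by Lemma~\ref{lem:ray}. Hence $g=0$.

Let $D$ be any admissible divisor, and take $\tilde{\mathbf p}$ from Lemma~\ref{lem:tail}. Choose a disc $\mathcal B=\{|\la|<r_0\}$ that contains the eigenvalues of $D$ and $\tilde D$ with $l<N_1$ and has no eigenvalues on its boundary. The two divisors coincide outside $\mathcal B$ and have the same total multiplicity $d$ over $\mathcal B$. Vanishing on $D$ over $\mathcal B$ amounts to $d$ linear conditions, which we write as $\chi(g)=0$ with $\chi(g)\in\mathbb C^d$. For simple points, $\chi(g)$ is the column of the values of $g$.

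Denote by $[v]_-$ the sum of the principal parts of a meromorphic column $v$ at its poles in $\mathcal B$. Let $\mathcal V(x)$ be the space of rational columns $v=[v]_-$ for which $\tilde B(x)v$ is entire. It has dimension $d$ and consists of the columns $[\tilde B(x)^{-1}h]_-$ with polynomial $h$. By \eqref{FB}, the kernel of $h\mapsto[\tilde B(x)^{-1}h]_-$ does not depend on $x$. So we can fix $h_1,\dots,h_d$ such that $v_i(x):=[\tilde B(x)^{-1}h_i]_-$ form a basis of $\mathcal V(x)$ for all $x$. Put
$$
\Gamma(x):=\bigl[\chi(\tilde F(x)v_i(x))\bigr]_{i=1}^d,\qquad\Theta(x):=\det\Gamma(x).
$$
The matrix $\tilde B^{-1}$ solves the system \eqref{sys} with $\tilde A$. Therefore $v_i'=(\tilde A+\la\Lambda)v_i-\Lambda v_i^\infty$, where $v^\infty:=\lim_{\la\to\infty}\la v$, and
\begin{equation}\label{rank1}
(\tilde Fv_i)'=-(\tilde Fe_n)\,e_1^Tv_i^\infty.
\end{equation}
In particular, $\Theta$ is continuously differentiable.

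\begin{lem}\label{lem:Theta}
The elements of $\mathcal P_x$ vanishing on $D$ are exactly the functions $\tilde F(x)v$ with $v\in\mathcal V(x)$ and $\chi(\tilde F(x)v)=0$. Thus condition~2 of Theorem~\ref{thm:nsc} holds at $x$ if and only if $\Theta(x)\ne0$.
\end{lem}

\begin{proof}
Such functions belong to $\mathcal P_x$ by Lemma~\ref{lem:ray} and vanish on $D$ by Lemma~\ref{lem:alg}. Conversely, let $g\in\mathcal P_x$ vanish on $D$. By the same lemmas, $v:=\tilde B(x)^{-1}\mathbf g$ has no poles outside $\mathcal B$ and tends to zero as $\la\to+\ii\infty$. Proposition~\ref{prop:PL} gives $v=[v]_-$.
\end{proof}

The next lemma completes the proof of Theorem~\ref{thm:nsc}.

\begin{lem}\label{lem:main}
If $\Theta$ has no zeros on $[0,1]$, then $D$ is the divisor of some $\mathbf p\in\mathbf W$, and
\begin{equation}\label{rec}
p_{n-2}=\tilde p_{n-2}+n(\Theta'/\Theta)'.
\end{equation}
\end{lem}

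\begin{proof}
{\it Step 1: the dressing matrix.} Since $\Gamma(x)$ is invertible, there is a unique rational matrix
$$
R(x,\la)=I+\la^{-1}R^\infty(x)+O(\la^{-2})
$$
such that the columns of $R-I$ belong to $\mathcal V(x)$ and the entries of $F^\diamond(x):=\tilde F(x)R(x)$ vanish on $D$. As a function of $x$, it belongs to $W_2^1[0,1]$ and takes values in a fixed finite-dimensional space of rational matrices.

The matrix $B^\diamond:=\tilde BR$ is entire, and $\det B^\diamond=\tilde\Delta\det R$. The function $\det R$ equals $1$ at infinity and has poles only in $\mathcal B$. If it has $d'$ zeros outside $\mathcal B$, then $\det B^\diamond$ has $d-d'$ zeros in $\mathcal B$. So the range of $B^\diamond$ on columns holomorphic in $\mathcal B$ has codimension $d-d'$. This range lies in the kernel of $\chi$, which has codimension $d$ because $\Gamma$ is invertible. Hence $d'=0$ and the two spaces coincide. We conclude that, at every $\mu\in\mathbb C$,
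\begin{equation}\label{basis}
g\ \text{vanishes on $D$ over $\mu$}\iff B^\diamond(x)^{-1}\mathbf g\ \text{is holomorphic at }\mu\qquad(\deg_wg<n).
\end{equation}
It follows that $C^\diamond(x):=B^\diamond(x)^{-1}B^\diamond(0)=R(x)^{-1}\tilde C(x)R(0)$ and its inverse are entire. Thus, for almost all $x$, the rational matrix
$$
(C^\diamond)'(C^\diamond)^{-1}=R^{-1}(\tilde A+\la\Lambda)R-R^{-1}R'
$$
has no finite poles. Expanding at infinity, we see that it equals $A^\diamond+\la\Lambda$, where $A^\diamond:=\tilde A+\Lambda R^\infty-R^\infty\Lambda$. Apart from the superdiagonal, $A^\diamond$ has nonzero entries only in the first column and the last row:
$$
s_i:=A^\diamond_{i1}=-R^\infty_{in}\quad(i<n),\qquad b_j:=A^\diamond_{nj}=R^\infty_{1j}-\tilde p_{j-1}\quad(j\ge2),\qquad b_1:=A^\diamond_{n1}\in L_2,
$$
with $\tilde p_{n-1}:=0$. The equation $R'=(\tilde A+\la\Lambda)R-R(A^\diamond+\la\Lambda)$ contains the relations
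\begin{equation}\label{Rij}
R_{ij}'=R_{i+1,j}-R_{i,j-1}-R_{in}b_j,\qquad i<n,\quad j\ge2.
\end{equation}

{\it Step 2: periodicity and smoothness.} By \eqref{FB}, the row $e_1^TR(1)=e_1^TB^\diamond(1)$ is entire, so it equals $e_1^T$. Hence, for $j\ge2$,
\begin{equation}\label{per}
\tilde F(0)R(1)e_j=(w\tilde f-\tilde Pe_1^T)R(1)e_j=wF^\diamond(1)e_j.
\end{equation}
This function is entire and vanishes on $D$. The uniqueness of the columns of $R(0)$ gives $R(0)e_j=R(1)e_j$ for $j\ge2$.

Continue $R$ periodically from $[0,1)$. Then $R_{ij}\in W_2^1(\T)$ for $j\ge2$, the entries $R_{i1}$ are bounded, and \eqref{Rij} holds on $\T$. Put $t_{ij}:=\min(n+1-i,j-1)$. We claim that all $R_{ij}\in W_2^{\min(r,t_{ij})}(\T)$ for every $r\ge1$. This is true for $r=1$. Suppose that it holds for some $r$, and let $t_{ij}\ge2$; then $i<n$ and $j\ge3$. The numbers $t_{i+1,j}$, $t_{i,j-1}$, $t_{in}$ and $t_{1j}=j-1$ are all at least $t_{ij}-1$. So the right-hand side of \eqref{Rij} belongs to $W_2^{\min(r,t_{ij}-1)}(\T)$, which proves the claim for $r+1$. In particular,
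$$
s_i\in W_2^{n-i}(\T),\qquad b_j\in W_2^{j-1}(\T).
$$

{\it Step 3: the scalar equation.} The system $Y'=(A^\diamond+\la\Lambda)Y$ means that
$$
Y_i=y^{(i-1)}-\sum_{r=1}^{i-1}(s_ry)^{(i-1-r)},\qquad Y_n'-\sum_{i=1}^nb_iY_i=\la y.
$$
Thus $Y=U(x)(y,\dots,y^{(n-1)})^T$, where $U$ is lower triangular with unit diagonal and its $j$-th column belongs to $W_2^j(\T)$. In the last equation, the coefficient of $y^{(n-1)}$ is $-s_1-b_n=0$, and the coefficient of $y^{(j)}$, $j\le n-2$, is
$$
p_j=U_{n,j+1}'+U_{nj}-\sum_{i\ge j+1}b_iU_{i,j+1}\in W_2^j(\T),\qquad U_{n0}:=0.
$$
We have obtained an equation \eqref{eqv} with $\mathbf p\in\mathbf W$.

{\it Step 4: its divisor.} The monodromy matrix of this equation is $M=U(0)^{-1}C^\diamond(1)U(0)$. Put $f^\diamond:=F^\diamond(1)U(0)$. Since $F^\diamond(1)C^\diamond(1)=F^\diamond(0)$, the relation \eqref{per} gives $f^\diamond(w-M)=P^\diamond e_1^T$, where $P^\diamond$ is monic of degree $n$ in $w$. Therefore $Pf^\diamond=P^\diamond f$. If $\Delta(\la)\ne0$, then the constant $1$ is a linear combination of the entries of $f$, so $P$ divides $P^\diamond$. Hence $P^\diamond=P$ and $f^\diamond=f$. By \eqref{basis} and Lemma~\ref{lem:alg}, the same functions of degree less than $n$ in $w$ vanish on $D$ and on the divisor of $\mathbf p$. The monic polynomial $P=f(w-M)e_1$ also vanishes on both. So the divisors coincide.

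{\it Step 5: the formula \eqref{rec}.} Put $v:=(R-I)e_n\in\mathcal V(x)$. Then $\chi(\tilde Fe_n)=-\chi(\tilde Fv)$. By \eqref{rank1}, $\Gamma^{-1}\Gamma'$ is the matrix of the rank one operator $v_i\mapsto(e_1^Tv_i^\infty)v$. Its trace is $\Theta'/\Theta=R^\infty_{1n}=:\vartheta$. Since $b_n=-s_1=\vartheta$, Step~3 gives
$$
p_{n-2}=-(n-1)s_1'-s_2+b_ns_1-b_{n-1}=\tilde p_{n-2}+(n-1)\vartheta'+\bigl(R^\infty_{2n}-R^\infty_{1,n-1}-\vartheta^2\bigr).
$$
The expression in the last parentheses equals $\vartheta'$, by \eqref{Rij} with $i=1$, $j=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
The mapping is injective by Theorem~\ref{thm:uniq}. By the proof of Lemma~\ref{lem:alg}, the ideal of the points over a disc $\mathcal B$ is the kernel of $g\mapsto[g(\la,M)S^{-1}e_n]_-$. The operation $[\,\cdot\,]_-$ is a Cauchy integral over $\partial\mathcal B$. So, while $\Delta\ne0$ on $\partial\mathcal B$, this linear mapping is holomorphic in $\mathbf p$ and has constant rank. Together with Lemma~\ref{lem:asympt}, this shows that $\mathbf p\mapsto D$ is holomorphic.

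Now let $D$ vary near any $D_*\in\mathfrak D$. We can keep $\mathcal B$ and $h_1,\dots,h_d$ fixed. The model $\tilde{\mathbf p}$ is holomorphic in $D$ by Lemma~\ref{lem:tail}. We can take $\chi(g)=g(X_\la,X_w)\chi(1)$, where $X_\la$ and $X_w$ are the matrices of multiplication in the quotient by the ideal of $D$ over $\mathcal B$. Hence $\Gamma$ and $\Theta$ are holomorphic functions of $D$ with values in $C^1[0,1]$. By Lemmas~\ref{lem:Theta} and~\ref{lem:main}, the range is open. On the range, the restriction of $R$ to the circle $|\la|=2r_0$ is holomorphic in $D$ in the norm of $W_2^1[0,1]$. Steps~2 and~3 express the higher derivatives and $\mathbf p$ through it and $\tilde{\mathbf p}$ by continuous polynomial operations. So the inverse mapping is holomorphic.

To prove density, it suffices to approximate a divisor with simple points. Fix $\tilde{\mathbf p}$ and vary the $d$ points $\zeta=(\zeta_1,\dots,\zeta_d)\in\mathbb C^{2d}$ over $\mathcal B$. For each $x$, the functions $\tilde F(x)v_i(x)$ are linearly independent, so the entire function $\zeta\mapsto\Theta(x,\zeta)$ is not identically zero. Consequently, at each zero of $\Theta$, some partial derivative in $\zeta$ (possibly of order zero) vanishes and has nonzero gradient in $\zeta$. All these derivatives are of class $C^1$ in $(x,\zeta)$. Thus the zero set of $\Theta$ is covered by countably many $C^1$-manifolds of real dimension $4d-1$, and its projection to $\mathbb C^{2d}$ has measure zero. Lemma~\ref{lem:main} applies to all the other nearby $\zeta$.
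\end{proof}

\section{Real third-order equation}\label{sec:3}

In this section, we prove Theorem~\ref{thm:3}. Here $n=3$, $p_1=2p$ and $p_0=p'+q$. We replace the indices $(l,2)$ and $(l,1)$ by $k=l$ and $k=-l$. Writing $k_{l,m}=s+\ii\pi l$, we have $\tau=(-1)^le^s$ and
$$
\frac{\al_{l,m}-\be_{l,m}}{2\ii}=\pi l(3s^2-\pi^2l^2+a_1),\qquad
\frac{\al_{l,m}+\be_{l,m}}2=s^3-3\pi^2l^2s+a_1s+a_0-\mu_{l,m}.
$$
Substitution shows that, for real data with the property~1, admissibility is equivalent to \eqref{asympt3}, and that $(a_0,a_1,\varkappa,\eta)$ are equivalent coordinates. Denote by $\mathfrak R$ the set of real data with the properties~1 and~2. It is open and convex in these coordinates. Let $\mathfrak R_1$ be its part where $\|H\|<1$.

\begin{lem}\label{lem:H}
The operator $H$ is bounded and depends continuously on $D\in\mathfrak R$. The norm of its block $k,j>N$ is less than $3/4$ for large $N$. The set $\mathfrak R_1$ is connected. Furthermore,
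\begin{equation}\label{estD}
|\Delta_-(\la)|\asymp|\la|^{-1/2}|e^{z_1}|,\qquad|\Delta_+(\la)|\asymp|\la|^{-1/2}|e^{-z_3}|,\qquad|\la|\to\infty,
\end{equation}
on the circles $|\la|=\nu^3(N+1/2)^3$, and also for $\re\la\ge0$ in the first relation and for $\re\la\le0$ in the second.
\end{lem}

\begin{proof}
For $\mu_k=(\nu k)^3$, we have $\Delta^0_+(-\la)=\Delta_-^0(\la)$, $\Delta_+^0\Delta_-^0=\Delta^0$, and $1/\Delta_-^0$ is the product of the values of Euler's gamma function at $1+z_j/\nu$, $j=1,2,3$. Stirling's formula gives $\Delta_-^0\sim(\sqrt3z_1)^{-3/2}e^{z_1}$ for $\re\la\ge0$. With the explicit formula for $\Delta^0$, this yields \eqref{estD} and
\begin{equation}\label{asga}
\ga_k=\sqrt3(\nu k)^2(1+o(1))
\end{equation}
for the zero coefficients. In general, $\mu_k-(\nu k)^3=O(k)$, and
$$
\sum_{j\in\mathbb Z_0,\ j\ne t}\frac{|t|+|j|}{|t^3-j^3|}=O\Bigl(\frac{\ln(|t|+1)}{|t|}\Bigr),\qquad2t\in\mathbb Z_0.
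$$
Comparing the products factor by factor, we extend \eqref{estD} and \eqref{asga} to $\mathfrak R$. The same comparison shows that $H_{kj}(D')/H_{kj}(D)\to1$ uniformly in $k,j$ as $D'\to D$.

By \eqref{asga}, the ratio of $H_{kj}$ to $\frac3{2\pi}\frac{kj}{k^3+j^3}$ is bounded and tends to $1$ as $k,j\to\infty$. Moreover,
$$
\sum_{j\ge1}\frac{kj}{k^3+j^3}\sqrt{\frac kj}\to\int_0^\infty\frac{\sqrt t\,dt}{1+t^3}=\frac\pi3,\qquad k\to\infty.
$$
By Schur's test, $H$ is bounded and the norm of the block is at most $1/2+o(1)$. Since the entries are positive, the continuity follows as well.

Join two points of $\mathfrak R_1$ by a segment in $\mathfrak R$. By compactness, one $N$ serves the whole segment. For $0<t\le1$, replace $\tau_{\pm k}$ by $t^{\pm1}\tau_{\pm k}$ for $1\le k\le N$. This multiplies the corresponding $\ga_{\pm k}$ by $t$ and does not increase $\|H\|$. For small $t$, the whole segment moves into $\mathfrak R_1$. So $\mathfrak R_1$ is connected.
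\end{proof}

Suppose that $g=g_2(\la)w+g_3(\la)$ is entire and vanishes on $D\in\mathfrak R$, and that $\varphi:=g_2/\Delta_-$ and $\psi:=g_3/\Delta_+$ tend to zero on the circles of Lemma~\ref{lem:H}. Then $\varphi$ and $\psi$ are the sums of their principal parts. Property~1 implies that $\ga_k=\tau_k\Delta_-(\mu_k)/\dot\Delta_+(\mu_k)$ and $\ga_{-k}=-\tau_{-k}^{-1}\Delta_+(\mu_{-k})/\dot\Delta_-(\mu_{-k})$ for $k\ge1$. Put $u_k:=\sqrt{\ga_k}\,\varphi(\mu_k)$ and $v_j:=\sqrt{\ga_{-j}}\,\psi(\mu_{-j})$. The conditions $g(\mu_k,\tau_k)=0$ give
\begin{equation}\label{ML}
\varphi(\la)=\sum_{j\ge1}\frac{\sqrt{\ga_{-j}}\,v_j}{\la-\mu_{-j}},\qquad
\psi(\la)=\sum_{k\ge1}\frac{\sqrt{\ga_k}\,u_k}{\mu_k-\la},\qquad u=Hv,\quad v=H^Tu.
\end{equation}

\begin{lem}\label{lem:ends}
Let $D\in\mathfrak R$. If $\|H\|<1$, then condition~2 of Theorem~\ref{thm:nsc} holds for $x=0$ and $x=1$. If $\|H\|=1$, then it fails for $x=1$.
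\end{lem}

\begin{proof}
By Proposition~\ref{prop:PL}, $g_1=0$ for $g\in\mathcal P_1$ and $g_3=0$ for $g\in\mathcal P_0$. Hence $\mathcal P_0=w\mathcal P_1$, and it suffices to consider $x=1$.

Let $g\in\mathcal P_1$ vanish on $D$. By Lemma~\ref{lem:Theta}, $g$ is a combination of $\tilde f_2$ and $\tilde f_3$ with rational coefficients of order $O(\la^{-1})$. By \eqref{f3}, \eqref{Gron} and \eqref{estD}, we have $\varphi,\psi=O(|\la|^{-5/6})$ wherever the respective estimate \eqref{estD} holds. So \eqref{ML} is valid and $u_k,v_k=O(k^{-3/2})$. If $\|H\|<1$, then $u=v=0$ and $g=0$.

Let $\|H\|=1$. By Lemma~\ref{lem:H}, the essential norm of $H$ is less than $1$, so there are nonzero $u,v\in l_2$ with $u=Hv$ and $v=H^Tu$. Define $\varphi$ and $\psi$ by \eqref{ML}. Then $g:=\Delta_-\varphi w+\Delta_+\psi$ is nonzero, has entire coefficients of order at most $1/3$, and vanishes on $D$. The Cauchy-Schwarz inequality and \eqref{asga} give $\varphi,\psi=O(|\la|^{-1/2})$ as $\la\to+\ii\infty$. Since $E_2(1,\la)=e^{z_1}$ and $E_3(1,\la)=e^{-z_3}$, it follows from \eqref{estD} that $g\in\mathcal P_1$.
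\end{proof}

For $(p,q)\in\mathcal U$, we shall put $\la_0:=(\mu_{-1}+\mu_1)/2$, $y_j(x):=C_{1j}(x,\la_0)$, and $\mathcal W:=y_2y_3'-y_2'y_3$.

\begin{lem}\label{lem:pos}
If $(p,q)\in\mathcal U$, then $D\in\mathfrak R_1$, and $y_3,\mathcal W>0$ on $(0,1]$.
\end{lem}

\begin{proof}
The divisor of a real pair is invariant under conjugation and is continuous in $(p,q)$. While the eigenvalues stay simple, the points cannot become non-real or change their order, and $\tau_k\ne0$. So $D\in\mathfrak R$ on $\mathcal U$.

By \eqref{Gron} and \eqref{estD}, the relations \eqref{ML} apply to $g=f_3$, for which $g_2=M_{13}$, $g_3=(M^{-1})_{13}$ and $\varphi,\psi=O(|\la|^{-1/6})$. For $p=q=0$, we have $g_2(\la)=g_3(-\la)=\sum_{j\ge0}\la^j/(3j+2)!$. So all $u_k,v_j$ are positive, and Schur's test gives $\|H\|\le1$. By Lemma~\ref{lem:ends} and Theorem~\ref{thm:nsc}, $\|H\|\ne1$ on $\mathcal U$. By continuity, $\|H\|<1$ on $\mathcal U$.

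For any pair in $\mathcal U$, \eqref{Gron} shows that $u_k,v_k>0$ for large $k$. The negative parts $u^-,v^-$ are therefore finitely supported, and $u^-\le Hv^-$, $v^-\le H^Tu^-$. Hence they vanish. Now \eqref{ML} gives $\varphi(\la_0),\psi(\la_0)>0$, that is,
$$
y_3(1)=M_{13}(\la_0)>0,\qquad\mathcal W(1)=(M^{-1})_{13}(\la_0)>0.
$$

Consider the set of pairs in $\mathcal U$ with $y_3,\mathcal W>0$ on $(0,1]$. It contains $(0,0)$. We have $\mathcal W'=y_2y_3''-y_2''y_3$ and $\mathcal W''=y_2'y_3''-y_2''y_3'-2p\mathcal W$. So $y_3$ and $\mathcal W$ depend continuously on $(p,q)$ in $C^2[0,1]$, and both behave as $x^2/2$ at zero. Thus the set is open. At a limit point of it, $y_3,\mathcal W\ge0$, and both are positive near $0$ and at $1$. For the approximating pairs, $(y_2/y_3)'=-\mathcal W/y_3^2<0$. Bounding this ratio by its values at the endpoints, we get $|y_2|\le\mathrm{const}\cdot y_3$ on $[\eps,1]$ in the limit, for every small $\eps$. An interior zero of $y_3$ would then be a double zero of both $y_2$ and $y_3$, which contradicts their independence. At an interior zero of $\mathcal W$, we would have $\mathcal W=\mathcal W'=0$ and $y_3\ne0$, which is the same contradiction. So the set is also closed, and it coincides with $\mathcal U$.
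\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By Lemma~\ref{lem:pos}, the image of $\mathcal U$ lies in $\mathfrak R_1$. By Theorem~\ref{thm:uniq}, coefficients with a real divisor are real. Hence Theorem~\ref{thm:stab} shows that the image is open and that the mapping is a real analytic isomorphism onto it. Since $\mathfrak R_1$ is connected, it remains to prove that the image is closed in $\mathfrak R_1$.

Let divisors $D$ of pairs $(p,q)\in\mathcal U$ tend to $D_*\in\mathfrak R_1$ along a sequence. Carry out the construction of Section~\ref{sec:exist} near $D_*$. Then $\tilde{\mathbf p}$ stays bounded and $\Theta\to\Theta_*$ in $C^1[0,1]$. By Lemmas~\ref{lem:Theta} and~\ref{lem:ends}, $\Theta_*(0)\Theta_*(1)\ne0$. So $(\ln|\Theta|)'$ is uniformly bounded on $[0,\eps]\cup[1-\eps,1]$ for some $\eps>0$. Below, $c$ denotes positive constants independent of the term of the sequence.

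The formulas for $\mathcal W'$ and $\mathcal W''$ imply $y_3\mathcal W''-y_3'\mathcal W'+y_3''\mathcal W+2py_3\mathcal W=0$. By Lemma~\ref{lem:pos}, we can put $s:=y_3'/y_3$ and $t:=\mathcal W'/\mathcal W$ on $(0,1]$. Then
$$
(s+t)'+2p=-(s^2-st+t^2)\le-\tfrac14(s+t)^2.
$$
By \eqref{rec} and Theorem~\ref{thm:uniq}, $2p=\re\tilde p_1+3(\ln|\Theta|)''$. Therefore the function
$$
h:=s+t+3(\ln|\Theta|)'+\int_0^x\re\tilde p_1
$$
satisfies $h'\le-(s+t)^2/4$. On $(0,\eps]\cup[1-\eps,1]$, we have $|h-s-t|\le c$. If $h(\eps)>c$, then $h>c$ and $(1/(h-c))'\ge1/4$ on $(0,\eps]$. Thus $h(\eps)\le c+4/\eps$ in any case. In the same way, $h(1-\eps)\ge-c-4/\eps$. Since $h$ is nonincreasing, it is uniformly bounded on $[\eps,1-\eps]$, and
$$
\int_\eps^{1-\eps}(s+t)^2\,dx\le4\bigl(h(\eps)-h(1-\eps)\bigr)
$$
is uniformly bounded too. Hence $(\ln|\Theta|)'$ is bounded in $L_2(0,1)$, and $|\Theta|\ge c$ on $[0,1]$.

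We conclude that $\Theta_*$ has no zeros. By Lemma~\ref{lem:main}, $D_*$ is the divisor of some pair $(p_*,q_*)$. By Theorem~\ref{thm:stab}, this pair is the limit of our sequence. It is real and has simple eigenvalues, so it belongs to $\mathcal U$.
\end{proof}

\end{document}
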